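\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sse}{\subseteq}
\newcommand{\ssc}{\texttt{SSClass}}
\newcommand{\exsfe}{\texttt{EX}-$d$-\texttt{SHE}}

\title{Non-Adaptive Stochastic Score Classification\\ via Amortized Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic score classification, we pay to observe independent random bits
until we know which of several intervals contains their weighted sum. Ghuge,
Gupta and Nagarajan proved that a fixed testing order comes within a constant
factor of the best adaptive policy. We give a short, self-contained proof of
this theorem, with approximation ratio $36$. The order comes from a greedy rule
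that runs in $O(n\log n)$ time and never looks at the intervals. Its analysis
consists of one exchange argument and linearity of expectation: there are no
phases, truncation scales, linear programs or tail bounds. The same argument
handles batched tests, and improves the ratio for explainable evaluation of $d$
halfspaces from $O(d^2\log d)$ to $O(d^2)$.
\end{abstract}

\section{Introduction}

A system is often graded by a score, obtained by adding up the weights of its
working components. If each component is costly to inspect, and only the grade
is wanted, then it pays to inspect the components one at a time and to stop once
the grade is certain. This is the stochastic score classification problem of
Gkenosis, Grammel, Hellerstein and Kletenik~\cite{GGHK18}. It contains the
evaluation of series systems, $k$-out-of-$n$ functions and halfspaces; see
\cite{Unl25} for a survey of such sequential testing problems.

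An optimal policy may need an exponentially large decision tree to choose its
tests. Ghuge, Gupta and Nagarajan~\cite{GGN22} showed that one loses only a
constant factor by fixing the order of the tests in advance. Simple proofs are
known when all weights are equal~\cite{PS24,Liu22}, but to our knowledge the
proof in \cite{GGN22} is the only one for general weights. In this paper we give
a much shorter one.

\subsection{Problem Definitions}

We write $[n]=\{1,\dots,n\}$, and $c(S)=\sum_{i\in S}c_i$ for $S\sse[n]$.

\paragraph{Stochastic Score Classification (\ssc).}
Item $i\in[n]$ has a cost $c_i\ge0$, an integer weight $w_i$, and a hidden
outcome $X_i\in\{0,1\}$. The outcomes are independent, with known probabilities
$p_i=\Pr[X_i=1]$. Given thresholds cut the real line into intervals called
\emph{classes}, and $f(X)$ is the class containing the \emph{score}
$\sum_i w_iX_i$. A policy probes items one at a time, paying $c_i$ to see $X_i$.
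It may stop once $f$ is \emph{determined}, meaning that all values of the
unprobed bits give the same class. We want to minimize the expected cost. An
\emph{adaptive} policy chooses each item using the outcomes seen so far. A
\emph{non-adaptive} policy follows a fixed list, and uses the outcomes only to
decide when to stop.

If $w_i<0$, then replacing $X_i$ by $1-X_i$ and $w_i$ by $-w_i$ shifts the score
by a constant. So we assume that all weights are nonnegative.

\paragraph{Explainable Stochastic $d$-Halfspace Evaluation (\exsfe).}
Here we are given $d$ halfspaces $h_1,\dots,h_d$ over the bits $X_i$, and a
Boolean function $g$ of their truth values. A policy may stop once it has a
\emph{witness}: a set of halfspaces, each determined by the probed outcomes,
whose values fix the value of $g$. As in \cite{GGN22}, we assume an oracle that
recognizes witnesses.

\paragraph{Batch Costs.}
In this variant of either problem, each step probes a set $S$ of items and costs
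$\rho+c(S)$, where $\rho>0$ is a setup cost.

\subsection{Results and Techniques}

We prove the main theorem of \cite{GGN22} in the following explicit form.

\begin{theorem}\label{thm:main}
\ssc{} has a non-adaptive policy whose expected cost is at most $36$ times that
of an optimal adaptive policy. Its list is computed in $O(n\log n)$ time and
does not depend on the thresholds.
\end{theorem}

The other two results of \cite{GGN22} follow in a few lines each. Their bounds
were $O(d^2\log d)$ for \exsfe, with or without batches, and $O(1)$ for batched
\ssc.

\begin{theorem}\label{thm:ext}
\exsfe{} has a non-adaptive $36d^2$-approximation algorithm. Under batch costs,
there are non-adaptive algorithms with ratio $72$ for \ssc{} and $72d^2$ for
\exsfe.
\end{theorem}

\paragraph{Overview of techniques.}
We keep the outer plan of \cite{GGN22}. A list can stop once it has seen as much
weight of ones, and as much weight of zeros, as the optimal policy sees. So we
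build one list for each purpose and interleave the two.

The difficulty lies in building one such list. In \cite{GGN22} this is done in
phases with doubling budgets. Each phase solves a knapsack LP at every
truncation scale and selects a critical scale. The analysis applies Markov and
Chernoff bounds within a phase, and then solves a recurrence across phases.

We replace all of this by a change in accounting. Suppose that probing item $i$
costs $a_i=c_i/p_i$ when $X_i=1$, and nothing when $X_i=0$. Expected costs are
unchanged, but now every item that is paid for delivers its weight, at the known
price $a_i/w_i$ per unit. Our list takes the item of lowest price, among those
whose $a_i$ is at most a third of the cost listed so far. Suppose that, on some
outcome, the optimal policy is charged $T$. Once the list has cost $3T$, it can
afford every item that the optimal policy paid for. From then on it buys weight
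at least as cheaply, so it catches up after a further charge of $T$, plus one
last item. The charge $T$ depends on the outcome, but not on the items that the
optimal policy leaves unprobed. This lets us convert the further charge back
into true cost.

\subsection{Related Work}

The closest work is \cite{GGN22}. From it we take the treatment of negative
weights, the reduction to matching two rewards, and the idea of comparing two
sets of items after cancelling their intersection. That paper builds on the
critical scaling of Jiang, Li, Liu and Singla~\cite{JLLS20} and on the phase
analysis of Ene, Nagarajan and Saket~\cite{ENS17}, neither of which is needed
here. The knapsack subroutine of \cite{GGN22} allows general reward
distributions. Ours uses rewards of the form $w_iX_i$, which are the only ones
that arise in the problems above.

Ordering by $c_i/p_i$ is classical~\cite{But72,Ben81}. Charging a probe to its
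favorable outcomes is the amortization used for Pandora's box by Kleinberg,
Waggoner and Weyl~\cite{KWW16} and by Singla~\cite{Sin18}; the identity behind
it (Lemma~\ref{lem:amort}) is a form of Wald's equation. Deshpande, Hellerstein
and Kletenik~\cite{DHK16} also compare outcomes that differ in one bit, in their
adaptive $3$-approximation for a halfspace. Interleaving lists by cost is the
round robin of \cite{AHKU17,GGHK18}. For deterministic rewards, orders that are
good for every covering target are well known; see Megow and
Mestre~\cite{MM13}. What we contribute is the rule in Algorithm~\ref{alg:list}
and its analysis.

For unit weights, Plank and Schewior~\cite{PS24} and Liu~\cite{Liu22} obtained
the better ratios $3+2\sqrt2$ and $6$, respectively. In that case our two lists
are sorted by $c_i/p_i$ and $c_i/(1-p_i)$, so our algorithm is a version of the
two-way round robin that they analyze. Tan, Xu and Nagarajan~\cite{TXN25} gave a
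general conversion from lists to batched policies, with a smaller loss than the
elementary one we use.

\subsection{Organization}

Amortized costs are introduced in \S\ref{sec:prelim}. The greedy list is
analyzed in \S\ref{sec:knap}, and \S\ref{sec:ssc} deduces
Theorem~\ref{thm:main}. The extensions are in \S\ref{sec:ext}.

\section{Preliminaries on Amortized Costs}\label{sec:prelim}

Assume in this section that every $p_i$ is positive. Define the \emph{amortized
costs}
\[
a_i:=\frac{c_i}{p_i}\ \ge\ c_i
\qquad\text{and}\qquad
A(S):=\sum_{i\in S}a_iX_i .
\]
Call a random set $S=S(X)$ \emph{blind} if, for every item $i$ and every outcome
$X$, flipping the bit $X_i$ does not change whether $i\in S$. Since a second
flip undoes the first, it suffices to check that flipping preserves $i\in S$, or
that it preserves $i\notin S$.

For example, the set $O$ probed by a deterministic policy is blind. Indeed, if
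$i\notin O$ then the policy never reads $X_i$, so flipping $X_i$ leaves its
entire run unchanged.

\begin{lemma}\label{lem:amort}
If $S$ is blind, then $\E[A(S)]=\E[c(S)]$.
\end{lemma}
\begin{proof}
The event $i\in S$ depends only on the bits other than $X_i$, so it is
independent of $X_i$. Hence
$\E[A(S)]=\sum_i a_ip_i\Pr[i\in S]=\sum_i c_i\Pr[i\in S]=\E[c(S)]$.
\end{proof}

\section{A Greedy List for Stochastic Covering Knapsack}\label{sec:knap}

Let $R(S):=\sum_{i\in S}w_iX_i$ be the \emph{reward} of a set $S$, where all
$w_i\ge0$. In this section a policy may stop whenever it likes. We show that one
list keeps up with every policy.

\begin{theorem}\label{thm:knap}
A list $L$ of the items with the following property can be computed in
$O(n\log n)$ time. Let $O$ be the set probed by any adaptive policy, and let $P$
be the shortest prefix of $L$ with $R(P)\ge R(O)$. Then
$\E[c(P)]\le 9\,\E[c(O)]$.
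\end{theorem}

Items with $p_iw_i=0$ almost surely give no reward. We put them at the end of
$L$, and let the policy simulate them for free using private coins. So we may
assume that $p_i,w_i>0$ for all $i$. By conditioning on its coins, we may also
assume that the policy is deterministic.

\begin{algorithm}[h]
\caption{Greedy list}\label{alg:list}
\begin{algorithmic}[1]
\State $L\gets$ empty list
\While{some item is unlisted}
  \If{some unlisted item $i$ has $3a_i\le c(L)$}
    \State append the item that minimizes $a_i/w_i$ among all such items
      \Comment{greedy step}
  \Else
    \State append the unlisted item that minimizes $a_i$
      \Comment{fallback step}
  \EndIf
\EndWhile
\State \Return $L$
\end{algorithmic}
\end{algorithm}

The list is built by Algorithm~\ref{alg:list}. For the running time, sort the
items by $a_i$, and move each unlisted item into a heap keyed by $a_i/w_i$ as
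soon as $3a_i\le c(L)$.

Let $t_i$ be the total cost of the items before $i$ in $L$; this number is not
random. Let $T:=A(O)$. Call an item $i\in P$ \emph{early} if $t_i<3T$, and
\emph{late} otherwise. Let $D$ be the set of late items that are not in $O$. The
first lemma involves no probability.

\begin{lemma}\label{lem:exchange}
For every outcome $X$,
\[
c(P)\le 4T+c(O)+c(D)
\qquad\text{and}\qquad
A(D)\le T+\tfrac13\,c(P).
\]
\end{lemma}
\begin{proof}
Both claims are trivial if $P$ is empty. Otherwise let $Q$ be $P$ without its
last item. Then $R(Q)<R(O)$, that is,
\begin{equation}\label{eq:behind}
R(Q\setminus O)<R(O\setminus Q).
\end{equation}
So some item of $O\setminus Q$ has outcome $1$. Among such items, let $j$ have
the lowest price $\lambda:=a_j/w_j$. Note that $a_j\le T$. Also, since
$j\notin Q$, item $j$ is still unlisted whenever the algorithm chooses an item
of $P$.

\emph{Early items.} An early item $i$ has $c_i\le a_i\le T$, because a greedy
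step gives $a_i\le t_i/3<T$ and a fallback step gives $a_i\le a_j$. The early
items form a prefix of $L$. If $i$ is the last of them, they cost
$t_i+c_i\le4T$ in total. All other items of $P$ lie in $O\cup D$, which proves
the first inequality.

\emph{Late items.} When a late item $i$ is chosen, we have $3a_j\le3T\le t_i$.
So this is a greedy step in which $j$ is a candidate, and therefore
\[
a_i\le\lambda w_i
\qquad\text{and}\qquad
a_i\le \tfrac13\,t_i\le \tfrac13\,c(P).
\]
The first bound, then \eqref{eq:behind}, and then the minimality of $\lambda$
give
\[
A(D\cap Q)\ \le\ \lambda\,R(Q\setminus O)\ \le\ \lambda\,R(O\setminus Q)
\ \le\ A(O\setminus Q)\ \le\ T .
\]
The only other possible member of $D$ is the last item of $P$. By the second
bound, it adds at most $c(P)/3$ to $A(D)$.
\end{proof}

\begin{lemma}\label{lem:blind}
The set $D$ is blind.
\end{lemma}
\begin{proof}
We have $i\in D$ exactly when (i) $i\notin O$, (ii) $t_i\ge3T$, and (iii) the
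items before $i$ in $L$ have total reward less than $R(O)$. Suppose that these
hold, and flip $X_i$. By (i), the run of the policy is unchanged, and so are
$O$, $T$ and $R(O)$. The reward of the items before $i$ does not involve $X_i$.
So (i)--(iii) still hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
As $O$ and $D$ are blind, Lemma~\ref{lem:amort} gives $\E[T]=\E[c(O)]$ and
$\E[c(D)]=\E[A(D)]$. Taking expectations in Lemma~\ref{lem:exchange},
\[
\E[c(P)]\ \le\ 5\,\E[c(O)]+\E[A(D)]\ \le\ 6\,\E[c(O)]+\tfrac13\,\E[c(P)].
\]
Rearranging gives $\E[c(P)]\le9\,\E[c(O)]$.
\end{proof}

\section{The Score Classification Algorithm}\label{sec:ssc}

We first interleave several greedy lists. By a \emph{reward function} we mean a
map $S\mapsto\sum_{i\in S}v_iY_i$, where each $v_i\ge0$ and each $Y_i$ is either
$X_i$ or $1-X_i$. Theorem~\ref{thm:knap} applies to any such function, with the
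bits $Y_i$ in place of $X_i$.

\begin{lemma}\label{lem:merge}
Given $m$ reward functions, we can compute in $O(mn\log n)$ time a list with the
following property. Let $O$ be the set probed by any adaptive policy. Then the
list has a (random) prefix $S$ such that $R(S)\ge R(O)$ for all $m$ reward
functions $R$, and $\E[c(S)]\le9m^2\,\E[c(O)]$.
\end{lemma}
\begin{proof}
Let $L_1,\dots,L_m$ be the lists from Theorem~\ref{thm:knap}. Give item $i$ a
key: the minimum, over $k$, of the cost of the prefix of $L_k$ that ends with
$i$. Our list sorts the items by key.

Given $O$, let $P_1,\dots,P_m$ be the prefixes from Theorem~\ref{thm:knap}, and
put $z=\sum_k c(P_k)$. Let $S$ be the set of items with key at most $z$, which
is a prefix of our list. It is the union over $k$ of the longest prefix of $L_k$
that costs at most $z$. So $S$ contains every $P_k$, and $c(S)\le mz$. Finally,
$\E[z]\le9m\,\E[c(O)]$.
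\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the list of Lemma~\ref{lem:merge} for the two reward functions
\[
R_1(S)=\sum_{i\in S}w_iX_i
\qquad\text{and}\qquad
R_0(S)=\sum_{i\in S}w_i(1-X_i),
\]
neither of which involves the thresholds. Let $W=\sum_iw_i$. After a set $S$ is
probed, the smallest and largest scores that remain possible are the endpoints
of the interval
\[
J(S):=[\,R_1(S),\ W-R_0(S)\,].
\]
Classes are intervals, so $f$ is determined exactly when $J(S)$ lies within one
class.

Let $O$ be the set probed by an optimal adaptive policy, and let $S$ be the
prefix from Lemma~\ref{lem:merge}. Then $J(S)\sse J(O)$, and $J(O)$ lies within
one class. Hence our policy stops no later than the end of $S$, and its expected
cost is at most $\E[c(S)]\le36\,\E[c(O)]$.
\end{proof}

\section{Explainable Halfspace Evaluation and Batch Costs}\label{sec:ext}

We now prove Theorem~\ref{thm:ext}.

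\paragraph{Halfspaces.}
Each halfspace is an instance of \ssc{} with two classes. After complementing
the bits on which it has negative weight, it has two reward functions as in
\S\ref{sec:ssc}. Apply Lemma~\ref{lem:merge} to all $2d$ of these functions,
with $O$ the set probed by an optimal policy. By the argument of
\S\ref{sec:ssc}, the prefix $S$ determines every halfspace that $O$ determines.
So the halfspaces in the optimal policy's witness also form a witness once $S$
is probed. The expected cost is at most $9(2d)^2\,\E[c(O)]=36d^2\,\E[c(O)]$.

\paragraph{Batches.}
Take the list for either problem, and let $K$ be its ratio, $36$ or $36d^2$. Let
$e_i$ be the cost of the prefix ending with $i$. Items with the same value of
$\lfloor e_i/\rho\rfloor$ form a batch, and we probe the batches in order. If
the unbatched policy stops at cost $z$, then the batched one uses at most
$z/\rho+1$ batches, whose items cost at most $z+\rho$. So it pays at most
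$2z+2\rho$.

We may assume that some probe is needed, as otherwise we pay nothing. Then an
optimal batched policy, probing the set $O$, pays at least $\rho+\E[c(O)]$ in
expectation. The same set can be probed one item at a time, so
$\E[z]\le K\,\E[c(O)]$. Thus our expected cost is at most $2K$ times the
optimum. \qed

\section{Conclusions}

Under amortized costs, the constant adaptivity gap of stochastic score
classification reduces to the exchange argument for greedy knapsack. We have not
tried to optimize the constant. It would be interesting to know whether general
weights admit a ratio as small as those known for unit weights.

\end{document}
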